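\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\toprank}{\operatorname{rank}_{\mathrm{top}}}
\newcommand{\symbrank}{\operatorname{rank}_{\mathrm{symb}}}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\rest}{\!\upharpoonright\!}

\begin{document}
\title[Overlapping Towers and Finite Symbolic Rank]{Overlapping Towers and Subshifts of Finite Symbolic Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Li proved that infinite minimal subshifts of finite symbolic rank have finite topological rank, and that a minimal Cantor system of finite topological rank, unless it is an odometer, is conjugate to a minimal subshift whose symbolic rank is no larger. We give a short self-contained proof of both statements and improve the bound in the first by a factor of $4$. The proof rests on one observation: if a Cantor system is covered by closed towers that may overlap, then merging the floors that intersect produces a Kakutani--Rohlin partition without increasing the number of towers. The same observation proves the two theorems on which the original argument depends, namely the expansiveness theorem of Downarowicz--Maass and the theorem on the topological rank of factors.
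\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two ways of measuring the complexity of a minimal Cantor system, both modeled on the rank of a measure-preserving transformation (see Ferenczi \cite{Fe}).

The first is the {\em topological rank}. It comes from the representation theory of Herman--Putnam--Skau \cite{HPS}, and it counts the towers needed in arbitrarily fine Kakutani--Rohlin partitions. Downarowicz--Maass \cite{DM} proved that a minimal system of finite topological rank is an odometer or is expansive. The second is the {\em symbolic rank} of a subshift of $2^{\mathbb{Z}}$, studied in \cite{GJJLLSW} and \cite{GL}. It counts the words needed at each level of a hierarchical construction in which words are concatenated with runs of $1$s between them. A point may be cut into these words in many ways, so the words need not define a partition into towers. This is the main obstacle to comparing the two ranks.

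The comparison is the main result of Gao--Li \cite[Theorems 6.7 and 6.9]{GL}. They showed that an infinite minimal subshift $X$ of finite symbolic rank has finite topological rank. They also showed that a minimal Cantor system of finite topological rank $K$ is an odometer or is conjugate to a minimal subshift of symbolic rank at most $K$. For the first statement they construct a uniquely readable extension of $X$ and then apply the theorem of Golestani--Hosseini \cite{GH} that finite topological rank passes to Cantor factors. For the second they use \cite{DM}.

Other proofs can be assembled from the theory of $\mathcal{S}$-adic subshifts. For the first statement one can use the criteria of Donoso--Durand--Maass--Petite \cite{DDMP} or of Espinoza \cite[Corollary 1.4]{Es}. Espinoza's criterion, like his sharp bound for the rank of a factor, rests on inductive lemmas that decompose morphisms. The theorem of \cite{DM} was reproved by H{\o}ynes \cite{Ho}, and it also follows from eventual recognizability (Berth\'e--Steiner--Thuswaldner--Yassawi \cite{BSTY}). The shortest treatment of eventual recognizability that we know, by B\'eal--Perrin--Restivo--Steiner \cite{BPRS}, relies on the defect theorem for bi-infinite words of Karhum\"aki--Ma\v{n}uch--Plandowski \cite{KMP}.

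Here we prove both statements without any of these results. We show that the towers in the definition of topological rank may be allowed to overlap (Proposition~\ref{prop:covers}), because merging the floors that intersect turns overlapping towers into a Kakutani--Rohlin partition (Lemma~\ref{lem:merge}). After this it no longer matters whether a point can be read in more than one way. The words of a construction directly give overlapping towers, and we obtain
$$ \toprank(X,\sigma)\leq (M+1)\,\symbrank(X)^2, $$
where $M$ is the length of the longest run of $1$s in $X$ (Theorem~\ref{thm:forward}). The bound in \cite[Corollary 6.8]{GL} has an additional factor of $4$. The same lemma gives a short proof of the Downarowicz--Maass theorem (Theorem~\ref{thm:DM}), and with it the converse (Theorem~\ref{thm:converse}). The only outside result we use is the correspondence of \cite{HPS} between Bratteli diagrams and Kakutani--Rohlin partitions, which serves to state the definition of topological rank.

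We have not found Lemma~\ref{lem:merge} in the literature, although it is in the spirit of the defect theorems and of Stallings' foldings \cite{St}. The other steps have precedents. Proposition~\ref{prop:covers} extends to covers a criterion for partitions like that of \cite[Theorem 3.3]{GL}. Recutting words in order to give them a common prefix and suffix is a standard device (compare \cite{DDMP} and \cite{Es}). In Theorem~\ref{thm:DM}, the idea that a failure of injectivity should lower the rank comes from \cite{DM} and \cite{KMP}, and the finite-state argument is the one known for permutative morphisms (see \cite[Theorem 3.1]{BSTY}). The coding in Theorem~\ref{thm:converse} follows \cite{GL}, with simpler marker words.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:covers} contains the merging lemma and the resulting characterization of topological rank. Section~\ref{sec:main} proves the two main theorems.

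\section{Preliminaries\label{sec:prelim}}

\subsection{Minimal Cantor systems}
A {\em Cantor system} $(X,T)$ consists of a Cantor space $X$ and a homeomorphism $T$ of $X$. It is {\em minimal} if $X$ has no closed invariant subsets other than $\varnothing$ and $X$. In that case $T$ has no periodic points and all forward orbits are dense.

We always equip $X$ with a compatible {\em ultrametric} $\rho$. Thus for each $\epsilon>0$ the relation $\rho(x,y)\leq\epsilon$ is an equivalence relation, and a set has diameter at most $\epsilon$ exactly when it lies in one class.

\subsection{Tower covers and Kakutani--Rohlin partitions}
A {\em tower cover} $\mathcal{T}$ of $(X,T)$ with $d$ towers is given by nonempty closed sets $B_1,\dots,B_d$ and positive integers $h_1,\dots,h_d$ such that
$$ X=\bigcup_{k=1}^d\ \bigcup_{0\leq j<h_k}T^jB_k \qquad\mbox{and}\qquad \bigcup_{k=1}^d T^{h_k}B_k\subseteq \bigcup_{k=1}^d B_k. $$
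The sets $T^jB_k$ for $0\leq j<h_k$ are the {\em floors}. The $k$-th tower has {\em bottom} $B_k$, {\em top} $T^{h_k-1}B_k$ and {\em height} $h_k$. The {\em base} of $\mathcal{T}$ is $B(\mathcal{T})=\bigcup_k B_k$. We write $\mesh(\mathcal{T})$ for the largest of the diameters of the floors and of the base.

A {\em Kakutani--Rohlin partition} is a tower cover in which floors with different indices $(k,j)$ are disjoint. The floors are then clopen and the inclusion above is an equality, so this is the usual notion. A {\em nested system} is a sequence $\{\mathcal{P}_i\}$ of Kakutani--Rohlin partitions such that $\mathcal{P}_{i+1}$ refines $\mathcal{P}_i$, $B(\mathcal{P}_{i+1})\subseteq B(\mathcal{P}_i)$, and $\mesh(\mathcal{P}_i)\to 0$. The last condition says that the floors generate the topology and that the bases shrink to a point.

By \cite[Section 4]{HPS}, nested systems for a minimal Cantor system $(X,T)$ correspond to its Bratteli--Vershik representations, the towers of $\mathcal{P}_i$ being the vertices on level $i$. Hence the {\em topological rank} $\toprank(X,T)$ is the least $K$ for which there is a nested system with at most $K$ towers in each partition, and is $\infty$ if there is no such $K$. The systems of topological rank $1$ are the {\em odometers}.

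\subsection{Subshifts of finite symbolic rank}
A {\em subshift} is a closed subset of $2^{\mathbb{Z}}$ that is invariant under the shift $\sigma(x)(t)=x(t+1)$. We use the ultrametric $\rho(x,y)=2^{-\min\{|t|\,:\,x(t)\neq y(t)\}}$. An infinite minimal subshift is a minimal Cantor system. For $V\in 2^{\mathbb{N}}$, let $X_V$ be the subshift of all $x$ whose finite subwords all occur in $V$.

The following definitions are those of \cite{GL}. Let $\mathcal{F}$ be the set of finite binary words whose first and last letters are $0$. A word is {\em built from} $S\subseteq\mathcal{F}$ {\em starting with} $v_1$ if it equals
$$ v_11^{s_1}v_2\cdots v_k1^{s_k}v_{k+1} $$
for some $k\geq 1$, words $v_1,\dots,v_{k+1}\in S$ and {\em spacers} $s_1,\dots,s_k\geq 0$. A {\em rank-$n$ construction} consists of sets $S_i=\{v_{i,1},\dots,v_{i,n_i}\}\subseteq\mathcal{F}$ for $i\geq 0$, with $n_i\leq n$ and $S_0=\{0\}$, and a way of building each word of $S_{i+1}$ from $S_i$, where $v_{i+1,1}$ is built starting with $v_{i,1}$. It defines the infinite word $V=\lim_i v_{i,1}$. The {\em symbolic rank} $\symbrank(X)$ is the least $n$ such that $X=X_V$ for some $V$ with a rank-$n$ construction.

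Note that the words of $S_i$ have length at least $2^i$, and that for each $i$ the word $V$ is a concatenation of words $v1^s$ with $v\in S_i$ and $s\geq 0$.

For a finite set $W$ of nonempty words and $w\in W$, let $[w]_W$ be the set of all bi-infinite concatenations $\cdots w_{-1}w_0w_1\cdots$ of words of $W$ in which $w_0=w$ starts at position $0$. This set is closed, being a continuous image of a compact subset of $W^{\mathbb{Z}}$. The set of all bi-infinite concatenations of words of $W$ is the union of the sets $\sigma^j[w]_W$ for $w\in W$ and $0\leq j<|w|$, so it is closed as well.

\section{A characterization of topological rank\label{sec:covers}}

Throughout this section $(X,T)$ is a minimal Cantor system. The following lemma is the key to the paper.

\begin{lemma}\label{lem:merge}
For any tower cover $\mathcal{T}$ with bottoms $B_1,\dots,B_d$ there is a Kakutani--Rohlin partition $\mathcal{R}$ such that:
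\begin{enumerate}
\item[(a)] each floor of $\mathcal{T}$ is contained in a floor of $\mathcal{R}$;
\item[(b)] the bottoms of $\mathcal{R}$ are exactly the floors of $\mathcal{R}$ that contain some $B_k$, so that $\mathcal{R}$ has at most $d$ towers;
\item[(c)] $\mesh(\mathcal{R})\leq\mesh(\mathcal{T})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join two floors of $\mathcal{T}$ by an edge when they intersect, and call the union of a connected component of this graph a {\em block}. The blocks form a finite partition $\mathcal{R}$ of $X$ into closed sets, and (a) holds. Call a block {\em initial} if it meets $B(\mathcal{T})$, or equivalently if it contains some $B_k$.

We claim that if a block $C$ is not initial, then $T^{-1}C$ is a block. No floor in $C$ is a bottom, so $T^{-1}C$ is the union of a connected family of floors. Suppose a floor $F$ meets $T^{-1}C$. Then $TF$ meets $C$, so $TF\not\subseteq B(\mathcal{T})$ and $F$ is not a top. Hence $TF$ is a floor. It meets $C$, so $TF\subseteq C$, that is, $F\subseteq T^{-1}C$. This proves the claim.

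By the claim, if we start from a block containing $T^jB_k$ and apply $T^{-1}$ repeatedly, we reach an initial block in at most $j$ steps. As $T^{-1}$ is injective, the blocks are thereby arranged in disjoint maximal chains $C,TC,\dots,T^{h-1}C$, in each of which the first block, and no other, is initial. If $T^hC$ met a block $C'$ that is not initial, then the block $T^{-1}C'$ would equal $T^{h-1}C$, and $C'$ would extend the chain. So $T^hC$ lies in the union of the initial blocks. Thus the chains are the towers of a Kakutani--Rohlin partition, and (b) holds.

For (c), let $\epsilon=\mesh(\mathcal{T})$ and consider the classes of the relation $\rho(x,y)\leq\epsilon$. Intersecting floors lie in the same class, so each block lies in one class. All initial blocks lie in the class that contains $B(\mathcal{T})$.
\end{proof}

\begin{proposition}\label{prop:covers}
For $K\geq 1$ the following are equivalent:
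\begin{enumerate}
\item[(1)] $\toprank(X,T)\leq K$.
\item[(2)] There are tower covers with at most $K$ towers and arbitrarily small mesh.
\end{enumerate}
\end{proposition}

\begin{proof}
A nested system witnessing (1) also witnesses (2). Assume (2). By Lemma~\ref{lem:merge} the covers can be taken to be Kakutani--Rohlin partitions, and it remains to nest them. Let $\mathcal{P}_0=\{X\}$, and suppose $\mathcal{P}_i$ has been chosen, with base $U$. By minimality the open sets $U,T^{-1}U,\dots,T^{-N}U$ cover $X$ for some $N$. Take a Kakutani--Rohlin partition $\mathcal{P}$ with at most $K$ towers. If its mesh is small enough, then $B(\mathcal{P})\subseteq T^{-m}U$ for some $0\leq m\leq N$, and by uniform continuity each of $\mathcal{P},T\mathcal{P},\dots,T^N\mathcal{P}$ refines $\mathcal{P}_i$ and has mesh at most $2^{-i}$. Put $\mathcal{P}_{i+1}=T^m\mathcal{P}$.
\end{proof}

As a first application we recover the theorem of Golestani--Hosseini \cite{GH}, with the sharp bound due to Espinoza \cite{Es}. It is not needed below.

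\begin{corollary}\label{cor:factor}
If a Cantor system $(Y,S)$ is a factor of $(X,T)$, then $\toprank(Y,S)\leq\toprank(X,T)$.
\end{corollary}

\begin{proof}
The factor map is uniformly continuous, so it sends tower covers of small mesh to tower covers of small mesh.
\end{proof}

\section{Finite symbolic rank and finite topological rank\label{sec:main}}

\subsection{From finite symbolic rank to finite topological rank}

\begin{theorem}\label{thm:forward}
Let $X$ be an infinite minimal subshift of finite symbolic rank $n$. Then there is a largest $M$ such that $1^M$ occurs in $X$, and
$$ \toprank(X,\sigma)\leq (M+1)n^2. $$
\end{theorem}

\begin{proof}
Write $X=X_V$, where $V$ has a rank-$n$ construction $\{S_i\}_{i\geq 0}$. Since $X$ does not contain the fixed point $1^{\mathbb{Z}}$, the runs of $1$s in $V$ have bounded length. In particular $M$ exists.

Fix $r\geq 1$ and a word $u^-u^+$ occurring in $X$ with $|u^-|=|u^+|=r$. By minimality there is $i$ such that every word of length at least $2^i$ occurring in $X$ contains $u^-u^+$. Let $S$ be the set of words of $S_i$ that occur in $X$. Split each $v\in S$ as $v=v^-v^+$, where $v^-$ ends with $u^-$ and $v^+$ begins with $u^+$.

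The word $V$ is a concatenation of words from a finite set of words $v1^s$ with $v\in S_i$. Each $x\in X$ is therefore a limit of bi-infinite concatenations of words from this finite set, and so is itself such a concatenation:
$$ x=\cdots v_{-1}1^{s_{-1}}v_01^{s_0}v_11^{s_1}\cdots. $$
Necessarily $v_t\in S$ and $s_t\leq M$ for all $t$. Cutting each $v_t$ between $v_t^-$ and $v_t^+$, we see that $x$ is a concatenation of words of
$$ W=\{v^+1^s\,\bar v^-\,:\, v,\bar v\in S,\ 0\leq s\leq M\}. $$
Hence the nonempty sets among $B_w=X\cap[w]_W$ for $w\in W$, with heights $|w|$, define a tower cover of $X$ with at most $(M+1)n^2$ towers.

Every word of $W$ begins with $u^+$ and ends with $u^-$, so
$$ x\rest[-r,|w|+r-1]=u^-wu^+\qquad\mbox{for all } x\in B_w. $$
Thus two points of the same floor, or two points of the base, agree on $[-r,r-1]$, and the mesh is at most $2^{-r}$. As $r$ was arbitrary, Proposition~\ref{prop:covers} gives the result.
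\end{proof}

Every maximal run of $1$s in $V$ is a spacer of the construction, so $M$ is at most any bound on the spacers. Theorem~\ref{thm:forward} therefore contains both Theorem 6.7 and Corollary 6.8 of \cite{GL}. Some dependence on $M$ is unavoidable, since minimal subshifts of symbolic rank $1$ can have arbitrarily large topological rank (see Arbul\'u--Durand \cite{AD} and \cite[Proposition 6.11]{GL}).

\subsection{From finite topological rank to finite symbolic rank}

We first derive the theorem of Downarowicz--Maass \cite{DM} from Lemma~\ref{lem:merge}.

\begin{theorem}\label{thm:DM}
Let $(X,T)$ be a minimal Cantor system of finite topological rank $K\geq 2$. Then there is $\epsilon>0$ such that $x=y$ whenever $\rho(T^tx,T^ty)\leq\epsilon$ for all $t\in\mathbb{Z}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:covers} we can choose $\epsilon>0$ so that
\begin{equation}\label{eq:least}
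\mbox{every tower cover of mesh at most $\epsilon$ has at least $K$ towers.}
\end{equation}
Write $x\sim y$ if $\rho(T^tx,T^ty)\leq\epsilon$ for all $t$. This is a closed $T$-invariant equivalence relation. For a closed set $A$, let $\tilde A$ be the set of points equivalent to a point of $A$. Then $\tilde A$ is closed, $T\tilde A=\widetilde{TA}$, and $\tilde A$ has diameter at most $\epsilon$ if $A$ does.

Suppose $x\sim y$ and $x\neq y$. Take a Kakutani--Rohlin partition $\mathcal{P}$ with $K$ towers and $\mesh(\mathcal{P})<\rho(x,y)\leq\epsilon$, and let $B_1,\dots,B_K$ be its bottoms. The sets $\tilde B_1,\dots,\tilde B_K$, with the same heights, define a tower cover of mesh at most $\epsilon$. Let $\mathcal{R}$ be the partition obtained from this cover by Lemma~\ref{lem:merge}. By (\ref{eq:least}) it has at least $K$ towers, so by clause (b) of the lemma
\begin{equation}\label{eq:distinct}
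\mbox{$B_1,\dots,B_K$ lie in distinct floors of $\mathcal{R}$.}
\end{equation}

Let $F_t$ and $G_t$ be the floors of $\mathcal{P}$ containing $T^tx$ and $T^ty$. Since $\tilde F_t$ and $\tilde G_t$ intersect, $F_t$ and $G_t$ lie in the same floor $C_t$ of $\mathcal{R}$. If $F_t$ is not a top, then $F_{t+1}=TF_t$. If $F_t$ is a top, then by (\ref{eq:distinct}) $F_{t+1}$ is the unique $B_k$ contained in $C_{t+1}$. The same rule gives $G_{t+1}$ from $G_t$ and $C_{t+1}$.

In particular, $F_{t+1}=G_{t+1}$ if $F_t=G_t$ or if both are tops. But $F_0\neq G_0$. So for every $t<0$ we have $F_t\neq G_t$, and one of these two floors is not a top. The image of that floor under $T$ determines $C_{t+1}$. Hence there is a function $f$, defined on a finite set of pairs, such that
$$ (F_{t+1},G_{t+1})=f(F_t,G_t)\qquad\mbox{for all } t<0. $$
Some pair occurs at infinitely many negative times. It is then periodic under $f$, say with period $p$, and so $F_{t-p}=F_t$ for all $t\leq 0$.

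Let $D$ be the set of subsequential limits of $(T^{-mp}x)_{m\geq 1}$. It is nonempty and closed, and $T^pD=D$. By minimality $D,TD,\dots,T^{p-1}D$ cover $X$. Moreover $T^jD\subseteq F_{j-p}$ for $0\leq j<p$. This is a tower cover of mesh at most $\epsilon$ with a single tower, which contradicts (\ref{eq:least}).
\end{proof}

It remains to write the towers of a nested system in the letters $0$ and $1$.

\begin{theorem}\label{thm:converse}
Let $(X,T)$ be a minimal Cantor system of finite topological rank $K$. Then $(X,T)$ is an odometer or is conjugate to a minimal subshift $X_V$ with $\symbrank(X_V)\leq K$.
\end{theorem}

\begin{proof}
Assume $(X,T)$ is not an odometer. Then $K\geq 2$, and we let $\epsilon$ be as in Theorem~\ref{thm:DM}. Take a nested system $\{\mathcal{P}_i\}_{i\geq 1}$ with at most $K$ towers in each partition, and let $\bigcap_iB(\mathcal{P}_i)=\{x_0\}$. Denote the bottoms and heights of $\mathcal{P}_i$ by $B_{i,k}$ and $h_{i,k}$, numbered so that $x_0\in B_{i,1}$. A height $h$ occurring in infinitely many $\mathcal{P}_i$ would give $T^hx_0=x_0$, so $\min_k h_{i,k}\to\infty$. Passing to a subsequence, we may assume that $\mesh(\mathcal{P}_1)\leq\epsilon$, that all $h_{1,k}\geq K+2$, and that each tower of $\mathcal{P}_{i+1}$ is higher than all towers of $\mathcal{P}_i$.

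Label the floors of the $k$-th tower of $\mathcal{P}_1$, from bottom to top, by the letters of
$$ v_{1,k}=01^k0^{h_{1,k}-k-1}\in\mathcal{F}. $$
Let $\varphi(x)(t)$ be the label of the floor containing $T^tx$. Then $\varphi:X\to 2^{\mathbb{Z}}$ is continuous and $\varphi\circ T=\sigma\circ\varphi$. The word $01^k0$ occurs in $\varphi(x)$ at position $t$ exactly when $T^tx\in B_{1,k}$. So $\varphi(x)$ determines the floor of $\mathcal{P}_1$ containing $T^tx$ for every $t$, and $\varphi$ is injective by Theorem~\ref{thm:DM}. Thus $(X,T)$ is conjugate to the minimal subshift $\varphi(X)$.

For $i\geq 1$ let $v_{i,k}=\varphi(z)\rest[0,h_{i,k}-1]$, where $z\in B_{i,k}$. This does not depend on $z$, because $\mathcal{P}_i$ refines $\mathcal{P}_1$. Let $S_i$ be the set of these words, and let $S_0=\{0\}$. Each word of $S_1$ is built from $S_0$. Since $B(\mathcal{P}_{i+1})\subseteq B(\mathcal{P}_i)$, a passage through a tower of $\mathcal{P}_{i+1}$ consists of complete passages through towers of $\mathcal{P}_i$, and by the condition on heights there are at least two of them. So each $v_{i+1,k}$ is built from $S_i$, with all spacers $0$. Taking $z=x_0$ shows that $v_{i+1,1}$ is built starting with $v_{i,1}$.

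We have obtained a rank-$K$ construction of $V=\varphi(x_0)\rest[0,\infty)$. The forward orbit of $x_0$ is dense, so the subwords of $V$ are exactly the words occurring in $\varphi(X)$. Therefore $\varphi(X)=X_V$.
\end{proof}

\end{document}
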